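# Reconfiguration of Hamiltonian Paths by Backbites in Higher-Dimensional Grid Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

An *orthotope* with sides $n_1,\dots,n_d\ge 2$ is the subgraph of $\mathbb Z^d$ induced on the points with $0\le x_i<n_i$. A *backbite* joins an end-vertex of a Hamiltonian path to one of its neighbours, and deletes an edge at that neighbour so as to leave a new Hamiltonian path.

We prove that backbites alone connect all Hamiltonian paths of every orthotope with at least four even sides. Paths with a common end-vertex can be connected without ever moving that end-vertex. Consequently, the backbite algorithm for compact polymers converges to the uniform distribution on these grids.

Both statements extend to every graph that contains such an orthotope as a spanning subgraph.

## Introduction

A set of moves turns the Hamiltonian paths of a graph into the vertices of a reconfiguration graph. The first question is whether this graph is connected. We study it for the move commonly used to simulate compact lattice polymers.

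**The backbite move.** Let $P=v_1\dots v_N$ be a Hamiltonian path. We call $v_1$ its *start* and $v_N$ its *head*. If $v_i$ is adjacent to $v_N$ and $i\le N-2$, the *backbite with pivot $v_i$* replaces $P$ by
$$v_1\dots v_i\,v_N\,v_{N-1}\dots v_{i+1}.$$
It adds $v_iv_N$, deletes $v_iv_{i+1}$, and makes the successor of the pivot the new head. Using the same pivot again undoes it. Backbites at the start are defined by reversing $P$. This is the rotation of Pósa [9], and it was introduced in polymer simulation by Mansfield [5].

Kazazi [3, Conjecture 6.17] conjectured that backbites connect the Hamiltonian paths of every orthotope of dimension $d\ge3$. We prove this, in a stronger form, for orthotopes with even sides in every dimension $d\ge4$.

**Theorem I.1.** Let $G$ be an orthotope with at least four even sides.

(a) Any two Hamiltonian paths of $G$ are connected by backbites.

(b) Any two Hamiltonian paths of $G$ with the same start are connected by backbites at the head.

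**Theorem I.2.** Statements (a) and (b) hold for every graph that contains such an orthotope as a spanning subgraph.

For the hypercube, part (b) says that any two Gray codes on $d\ge4$ bits with the same first word are connected, through Gray codes, by reversals of final segments. This fails for $d=3$ (Observation 3.3). Theorem I.2 allows periodic boundary conditions and arbitrary additional bonds. It also covers the three-dimensional $4\times m\times n$ grid, with $m,n$ even, when the side of length 4 is periodic.

We do not prove the whole conjecture. Orthotopes with fewer than four even sides, including the three-dimensional ones, are not covered. We also give no polynomial bound on the number of moves.

**Motivation.** A Hamiltonian path models a polymer that fills its container. Random backbites are used to sample such paths in [2, 6, 8]. The limiting distribution is uniform exactly when the chain is irreducible, and those papers give numerical evidence for irreducibility rather than a proof.

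**Related work.** Nishat, Srinivasan and Whitesides [7] reconfigured a special class of Hamiltonian paths in rectangles. Kazazi [3] connected all Hamiltonian paths of a rectangle using backbites together with switches and double switches. That proof depends on the Jordan curve theorem. Kazazi [4] later showed that backbites alone suffice in every graph containing the square of a Hamiltonian path. Such graphs have triangles, so the result does not apply to orthotopes. Theorem I.2 is an analogue in which the spanning subgraph is bipartite.

As in [4], we add only edges of a chosen subgraph and measure progress by the other edges deleted. Our contraction of a final segment to one vertex is in the spirit of Edmonds' blossoms [1]. The proofs are self-contained.

Chapter 1 introduces the operations we use. Chapter 2 proves the theorems by induction, assuming two base cases. These are proved in Chapters 3 and 4.

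## 1. Structural properties of backbites

From now on, backbites are made at the head. We study what they can do inside a subgraph $K$ while assuming nothing about the rest of the path. This is what makes an induction on subgraphs possible.

### 1.1 Traps

**Definitions.** Let $P$ be a path. Let $K$ be a connected bipartite graph whose vertices lie on $P$ and include the head. Colour $K$ black and white so that the head is black.

- An edge of $P$ that is not in $K$ is *foreign*.
- A *$K$-move* is a backbite that adds an edge of $K$. Its pivot is white. Unless it deletes a foreign edge, the new head is again a black vertex of $K$.
- $P$ is *trapped in $K$* if no sequence of $K$-moves deletes a foreign edge.
- A black vertex of $K$ is *loose* if it is the start or is incident with a foreign edge.
- $K$ is *final* if $P$ ends with a Hamiltonian path of $K$. The first vertex of this subpath is the *entry* of $K$. The vertex before it, if any, is the *predecessor* of $K$.
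- A *port* is an edge of $K$ that $P$ traverses from white to black.

In a trap, $K$-moves do not change the set of loose vertices. Subdividing a foreign edge affects neither traps nor loose vertices, so we may always assume that each foreign edge has an end outside $K$.

**Observation 1.1.1.** If the colour classes of $K$ have equal size, then $K$ is final if and only if it has no loose vertex.

Indeed, there is no loose vertex exactly when the black vertices account for $|V(K)|-1$ edges of $P$ in $K$.

We say that such a graph $K$ *drains* if it is final in every path trapped in it.

**Lemma 1.1.2.** Let $K_1,\dots,K_r$ be connected subgraphs of $K$ that partition its vertices. Suppose that no sequence of backbites adding edges of the $K_i$ deletes an edge foreign to $K$. Then such backbites lead to a path trapped in some $K_i$.

*Proof.* If the head is in $K_i$ and the path is not trapped there, $K_i$-moves delete an edge of $K$ that lies in no part. No such edge is ever added, so this happens only finitely often. $\square$

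**Lemma 1.1.3.** If $K$ drains and is final, then $K$-moves can make any black vertex of $K$ the head.

*Proof.* Consider the Hamiltonian path of $K$ on its own, and suppose that the black vertex $b$ is never the head. Then its two edges are never deleted. Subdivide one of them by a new vertex. The available moves are unchanged, so the new path is trapped in $K$. But $b$ is now loose, a contradiction. $\square$

An orthotope of dimension at least two with an even side has a Hamiltonian cycle. If it drains, Lemma 1.1.3 therefore gives a Hamiltonian path between any two of its vertices of opposite colours.

### 1.2 Contracting, carrying and dropping

**Notation.** A *facet* of an orthotope consists of the vertices at which a given coordinate is smallest, or of those at which it is largest. In this section, an orthotope is cut by a coordinate hyperplane into parts $L$ and $V$, and **$L$ drains**. The facet of $V$ next to $L$ is $\Phi$. For $v\in\Phi$, its neighbour in $L$ is $v'$.

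Let $V+z$ be obtained by adding a black vertex $z$ adjacent to all white vertices of $\Phi$. We call $z$ a *wildcard on $\Phi$*. Whenever we consider a path trapped in a graph with wildcards, we require that each wildcard has exactly one foreign edge and is not the start.

Suppose that $L$ is final with predecessor $t$. We *contract* $L$ by replacing its subpath with a wildcard $z$ on $\Phi$, whose foreign edge is $tz$.

**Lemma 1.2.1.** Consider a sequence of backbites on the contracted path whose pivots avoid $t$ and $z$, and whose added edges at $z$ go to white vertices of $\Phi$. This sequence lifts to the original path, with a Hamiltonian path of $L$ in place of $z$.

*Proof.* If the head is not $z$, use the same pivot. If the head is $z$ and the pivot is $q$, then $L$ is final. Bring the head to $q'$ by Lemma 1.1.3, and pivot at $q$. $\square$

**Observation 1.2.2.** If $P$ is trapped in $V+z$ and no vertex of $V$ is loose, then $V$ is final with predecessor $z$.

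Indeed, if the head were $z$, the black vertices of $V$ would account for as many edges inside $V$ as $V$ has vertices, giving a cycle. So the head is in $V$, and $V$ is final. The non-foreign edge at $z$ must lead to the entry.

**Definition.** Let $c\in\Phi$ be black, and let $Q$ be a path through $V$ that avoids $L$. A path *carries $L$ at $c$ over $Q$* if it is obtained in one of two ways:

- an edge $qc$ of $Q$ in $\Phi$ is replaced by a detour along a Hamiltonian path of $L$ between $q'$ and $c'$;
- $c$ is the head of $Q$, and a Hamiltonian path of $L$ starting at $c'$ is appended.

**Lemma 1.2.3.** Consider a backbite on $Q$ whose pivot is not $c$. If the head is $c$, assume that the pivot or the predecessor of $c$ is a neighbour of $c$ in $\Phi$. Then this backbite lifts to any path carrying $L$ at $c$ over $Q$. The lifted sequence adds no other edges except edges of $L$ and edges $qq'$.

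*Proof.* If $L$ is a detour, use the same pivot. Should the backbite delete the edge $qc$ on which $L$ sits, its lift deletes $qq'$ and leaves $L$ appended at $c$.

Suppose that $L$ is appended. If the pivot $q$ is in $\Phi$, bring the head to $q'$ and pivot at $q$. Otherwise, first do this with $q$ equal to the predecessor of $c$. This makes $L$ a detour on the last edge of $Q$, and the first case applies. $\square$

Conversely, a detour on the last edge $qc$ becomes appended after a pivot at $q$.

**Definition.** Let $H$ be a Hamiltonian path of $L$ with white start $w$. Let $xy$ be an edge of $L$ with $x$ black. Consider any path
$$\dots p\,c\dots t\,H$$
in which $p$ is adjacent to $x$ and $c$ is adjacent to $y$, allowing $c=t$. We say that $H$ *drops at $xy$* if backbites always turn such a path into
$$\dots p\,H'\,c\dots t,$$
where $H'$ is a Hamiltonian path of $L$ from $x$ to $y$. These backbites may add only $px$, $cy$ and edges of $L$, and their pivots must be $p$ or white vertices of $L$. When $pc$ is a port in $\Phi$ and $xy=p'c'$, we also say that $L$ is *dropped at the port $pc$*.

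If the edge $tw$ is foreign to the orthotope, then dropping $L$ at a port deletes a foreign edge.

**Lemma 1.2.4.** $H$ drops at every edge incident with its start.

*Proof.* Here $y=w$. Bring the head to $x$ and pivot at $p$, obtaining $\dots p\,x\dots w\,t\dots c$. If $c\ne t$, pivot at $w$. $\square$

### 1.3 Summary

A final segment on a draining orthotope can act as a single vertex, travel on an edge at a chosen vertex, or be left behind at a suitable port.

## 2. Reconfiguration of Hamiltonian paths in bricks

**Definitions.** Write $Q_d$ for the $d$-dimensional hypercube, and call $Q_3$ the *cube*. A *column* is the Cartesian product of the cube with a path on one or more vertices. A *brick* is a four-dimensional orthotope with all sides even.

An edge is *aligned* if the coordinate that changes along it takes the values $2i$ and $2i+1$ for some $i$. A brick other than $Q_4$ can be cut into two bricks, and no aligned edge crosses such a cut.

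A facet $\Phi$ of $V$ is *receptive* if the following holds for a wildcard $z$ on $\Phi$. Whenever a path is trapped in $V+z$ and some vertex of $V$ is loose, $(V+z)$-moves lead to a path with head $z$ that has an aligned port in $\Phi$ whose black end is not loose. We use the same definition for the end cubes of a column.

**Theorem 2.1.** Every brick $B$ has the following properties.

(a) $B$ drains.

(b) Every facet of $B$ is receptive.

(c) Any two Hamiltonian paths of $B$ with the same start are connected by $B$-moves.

(d) Every Hamiltonian path $H$ of $B$ drops at every aligned edge. For any prescribed facet containing the start of $H$, the resulting path $H'$ can be chosen to have an aligned port in that facet.

The proof needs two propositions, proved in Chapters 3 and 4 respectively.

**Proposition 2.2.** Every column drains, and its end cubes are receptive.

**Proposition 2.3.** $Q_4$ has properties (c) and (d).

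### 2.1 Proof of Theorem 2.1

We use induction on the number of vertices. The two propositions settle $B=Q_4$, so assume that $B$ can be cut into two bricks.

*Proof of (a).* Suppose that a path is trapped in $B$ with a loose vertex. Cut $B$ into two bricks. By Lemma 1.1.2 and induction, we can make one of them, $L$, final. The loose vertex lies in the other, $V$. Let $t$ be the predecessor of $L$, and let $\Phi$ be the facet of $V$ next to $L$.

Contract $L$. By Lemma 1.2.1, the contracted path is trapped in $V+z$. Since $\Phi$ is receptive, we reach a path in which $L$ is final and $\Phi$ has an aligned port $pc$, with both path edges at $c$ in $V$. Drop $L$ at this port, using (d) for $L$. No foreign edge can be deleted, so $t\in\Phi$.

The path now carries $L$ at $c$ over a path $Q$ with head $t$. The vertex $c$ is not loose in $V$, and it has only one neighbour in $V\setminus\Phi$. Hence Lemma 1.2.3 lifts every sequence of $V$-moves on $Q$. It follows that $Q$ is trapped in $V$. But $V$ contains a loose vertex, contradicting (a) for $V$. End of proof for (a).

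*Proof of (b).* Let a path be trapped in $B+z$, where $z$ is a wildcard on $\Phi$ and some vertex of $B$ is loose. If $\Phi$ is a cube, then $B$ is a column and Proposition 2.2 applies.

Otherwise, cut $B$ into bricks $V_1,V_2$ that both meet $\Phi$, with a loose vertex in $V_2$. Apply Lemma 1.1.2 to the parts $V_1+z$ and $V_2$. The path cannot be trapped in $V_2$, so it becomes trapped in $V_1+z$.

To ensure that $z$ has just one edge foreign to $V_1+z$, we make $z$ the head before applying the lemma. This is possible by (a): if the head is in $B$, then $B$-moves delete an edge outside $B$, and this must be the edge joining $z$ to $\Phi$.

If some vertex of $V_1$ is loose in $V_1+z$, we are done by (b) for $V_1$. Otherwise, $V_1$ is final with predecessor $z$, by Observation 1.2.2. Contract it to a wildcard $z_1$ on the adjacent facet of $V_2$. The contracted path is trapped in $V_2+z_1$. By (b) for $V_2$, we reach a path in which $V_1$ is final and that facet has an aligned port.

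Drop $V_1$ at this port. Its entry lies in $\Phi\cap V_1$, so by (d) we can leave an aligned port in $\Phi\cap V_1$. The black end of this port has both its path edges in $V_1$, and the head is now $z$. End of proof for (b).

*Proof of (c).* Cut $B$ into bricks $V$ and $L$, with the common start $w$ in $V$. Let $\Phi$ be the facet of $V$ next to $L$. Say that a path is *split at $c$* if it consists of a Hamiltonian path of $V$ from $w$ to $c\in\Phi$, followed by a Hamiltonian path of $L$.

By Lemma 1.1.2, every Hamiltonian path from $w$ can be made split, since $V$ contains the start and cannot be final. Two paths split at the same vertex are connected: use (c) for $V$ together with Lemma 1.2.3, and then (c) for $L$.

It remains to change the splitting vertex. We construct a split path in which every black vertex of $\Phi$ is the end of an aligned port in $\Phi$.

The facet $\Phi$ is a three-dimensional orthotope with even sides. Take a Hamiltonian cycle of its horizontal cross-section, and traverse the vertical lines over its vertices alternately upward and downward. This gives a Hamiltonian cycle $Z$ of $\Phi$ in which every second edge is an aligned vertical edge. Copy $Z$ into all layers of $V$ parallel to $\Phi$.

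Starting at $w$, traverse its layer along $Z$, beginning with an aligned vertical edge. Step toward $\Phi$ and repeat until $\Phi$ has been traversed. Insert the remaining layers one at a time, each as a detour along $Z$ replacing a black-to-white edge of the adjacent layer. No port of $\Phi$ is lost. Finally, append a Hamiltonian path of $L$.

In this path, we can drop $L$ at a port ending in any prescribed black vertex $c\in\Phi$. The result carries $L$ at $c$. By Lemmas 1.1.3 and 1.2.3, it can be made split at $c$. End of proof for (c).

*Proof of (d).* Let $H$ start at $w$, let $xy$ be the aligned edge, and let $\Psi\ni w$ be the prescribed facet. Cut $B$ into bricks $V$ and $L$, with $xy$ in $V$. Let $\Phi$ be the facet of $V$ next to $L$.

*CASE 1: $w\in L$.* Make $V$ final by Lemma 1.1.2. Its entry is in $\Phi$. Drop $V$ at $xy$ so as to leave an aligned port in $\Phi$. Now $L$ is final. Drop it at that port so as to leave an aligned port in $\Psi\cap L$. End of Case 1.

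*CASE 2: $w\in V$.* Fix a Hamiltonian path $H_1$ of $V$ from $w$. Fix a sequence that drops $H_1$ at $xy$ and leaves an aligned port $p_1c_1$ in $\Psi\cap V$.

Choose a black vertex $c\in\Phi$ different from $x$ and $c_1$. It is either the head of $H_1$ or incident with an edge of $H_1$ in $\Phi$. Hence some Hamiltonian path of $B$ carries $L$ at $c$ over $H_1$. By (c), we may assume that this path is $H$.

Since $c\ne x$, the fixed sequence joins $c$ only to its neighbours in $V$. Lemma 1.2.3 therefore lifts it. Since $c\ne c_1$, the port $p_1c_1$ is present in the result. End of Case 2. $\square$

### 2.2 Proof of Theorems I.1 and I.2

Suppose that $n_1,\dots,n_4$ are even. The orthotope with sides $n_4,\dots,n_d$ has a Hamiltonian path. So the graph in either theorem contains a spanning brick $B$ with sides $n_1,n_2,n_3$ and $n_4\cdots n_d$.

Given a Hamiltonian path, use $B$-moves to delete edges outside $B$ for as long as possible. The resulting path is trapped in $B$. By Theorem 2.1(a), it is a Hamiltonian path of $B$. Its start has not moved, so Theorem 2.1(c) proves statement (b).

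For statement (a), bring both paths into $B$. Each has one end of each colour. By Lemma 1.1.3, we can give them the same black end. Regard this end as the start and apply (b). $\square$

### 2.3 Summary

The four properties pass from two bricks to their union. It remains to treat columns and $Q_4$.

## 3. Cubes and columns

In this chapter we prove Proposition 2.2. A cube inside a column may have to receive final segments from both sides. Section 3.1 finds the edges at which a cube drops, and Section 3.2 shows that one of the two segments can always reach a suitable port.

### 3.1 Squares and cubes

**Lemma 3.1.** The square $Q_2$ drains.

*Proof.* In a trap, the two white vertices have the two black vertices as successors. So the path has the form $\dots p\,c\dots q\,u$, where $u$ is the head. Pivot at $p$. The head is now $c$, and the successor of $q$ is its former predecessor. This vertex must be in the square, so it is $c$. Thus the original path ended with $p\,c\,q\,u$. $\square$

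**Lemma 3.2.** The cube drains.

*Proof.* Take a trapped path and cut the cube into two squares. By Lemma 1.1.2, we can make one square $L$ final. Let $t$ be its predecessor, and let $V$ be the other square.

Suppose that $t$ is outside the cube. By Lemma 1.1.3, either white vertex of $V$ can be used as a pivot. So both have successors in $V$, and each black vertex of $V$ ends a port. Lemma 1.2.4 drops $L$ at one of these ports. This deletes a foreign edge, a contradiction.

Hence $t\in V$, and the path carries $L$ at $t$. By Lemma 1.2.3, the path with $L$ removed is trapped in $V$. So $V$ is final in that path, and the cube is final. $\square$

**Notation.** Label the vertices of $Q_d$ by $0,\dots,2^d-1$, with adjacent labels differing in one binary digit. Let $0$ be white. Let $\rho$ be the symmetry of $Q_3$ that fixes $0$ and sends $1\mapsto2\mapsto4\mapsto1$.

**Observation 3.3.** The Hamiltonian paths of $Q_3$ beginning with $0,1,3$ are
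$$A_1=0\,1\,3\,2\,6\,7\,5\,4,\qquad A_2=0\,1\,3\,2\,6\,4\,5\,7,\qquad A_3=0\,1\,3\,7\,5\,4\,6\,2.$$
The pivots $6,3,0$ take $A_1$ to $A_2$, then to $A_3$, then to $\rho A_1$. The eighteen Hamiltonian paths from $0$ therefore form two *families*, each connected by backbites: the nine paths $\rho^iA_j$, and their mirror images. Each path admits only two backbites at its head, so the families are not connected to each other.

**Lemma 3.4.** A Hamiltonian path of the cube drops at every edge incident with its start or with the antipode of its start.

*Proof.* Let the start be $0$. By Lemma 1.2.4, we need only consider edges at $7$. By symmetry and Observation 3.3, we may take the path to be $A_2$ and the edge to have ends $x=7$, $y=6$. The pivots $p,6,0,5,0$ give, in order,
$$\begin{aligned}
&\dots p\ 7\,5\,4\,6\,2\,3\,1\,0\ t\dots c,\\
&\dots p\ 7\,5\,4\,6\ c\dots t\ 0\,1\,3\,2,\\
&\dots p\ 7\,5\,4\,6\ c\dots t\ 0\,2\,3\,1,\\
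&\dots p\ 7\,5\,1\,3\,2\,0\ t\dots c\ 6\,4,\\
&\dots p\ 7\,5\,1\,3\,2\,0\,4\,6\ c\dots t.\qquad\square
\end{aligned}$$

**Observation 3.5.** A Hamiltonian path of the cube from a black vertex to an adjacent white vertex has a port meeting any given antipodal pair.

Indeed, every vertex except the two ends lies on a port, and the ends are not antipodal.

### 3.2 Wildcards on a cube

**Lemma 3.6.** Let $K$ consist of a cube $C$ and one or two wildcards, each adjacent to all white vertices of $C$. Suppose that a path is trapped in $K$ and some vertex of $C$ is loose.

(a) $K$-moves can make a wildcard the head.

(b) Suppose that a wildcard is the head. If it is the only wildcard, then every vertex of $C$ lies on a port in $C$, and at least two black vertices have both their path edges in $C$. If there are two wildcards, at least one black vertex has both its path edges in $C$.

(c) Suppose that there are two wildcards, each assigned an antipodal pair of $C$. Then we can reach a path whose head is a wildcard and which has a port in $C$ meeting the pair assigned to that wildcard.

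*Proof of (a).* If the head is in $C$, Lemma 3.2 gives $C$-moves that delete an edge outside $C$. This edge belongs to $K$, so it leads to a wildcard.

*Proof of (b).* Let the head be $z$. No edge of the path joins $z$ to $C$. All four white vertices are possible pivots, so their successors lie in $K-z$. If $z$ is the only wildcard, this gives four ports in $C$.

Pivot at the earliest white vertex. This reverses the path at the other three, and the new head is adjacent to at least two of them. Their former predecessors must therefore lie in $K-z$. Thus the original path has at least six edges in $K-z$. A second wildcard accounts for at most one of them. Distributing the rest among the four black vertices of $C$ proves the claim.

*Proof of (c).* Suppose that the conclusion fails. Let the head be $z$, let $z^*$ be the other wildcard, and let $\{p,c\}$ be the pair assigned to $z$, with $p$ white.

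The successor of $p$ must be $z^*$. The other three white vertices must have successors in $C-c$. Their ports form a perfect matching of the hexagon $C-\{p,c\}$.

Pivot at $p$. The head is now $z^*$, and the successor of $p$ is $z$. By the same reasoning, $z^*$ is also assigned $\{p,c\}$, and the ports again form a perfect matching of the hexagon. The path edges in the hexagon have not changed. If the two matchings differed, the path would contain the whole hexagon. So they agree, which means that $p$ comes after the other three white vertices.

Undo this backbite. Let $r$ be the earliest white vertex. Of its two neighbours in the hexagon, one is its own successor. The other is the successor of a white vertex $q$, and $r,q,p$ occur in this order.

Pivot at $q$ and then at $r$. The path has been reversed twice at $p$, so the successor of $p$ is still $z^*$. The head is a black vertex of the hexagon, and hence is adjacent to $p$. Pivot at $p$. The head becomes $z^*$, and $p$ now begins a port in $C$. This is a contradiction. $\square$

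### 3.3 Proof of Proposition 2.2

Let $V$ be a column with cubes $C_1,\dots,C_n$. We prove the following statements together by induction on $n$. By symmetry, they also hold with the two ends exchanged.

(i) $V$ drains.

(ii) $C_1$ is receptive.

(iii) For every Hamiltonian path $H$ of $V$, there is an antipodal pair in $C_n$ such that $H$ drops at every edge of $C_n$ meeting that pair. If $H$ starts in $C_1$, the resulting path can be chosen to traverse $C_1$ consecutively.

*Proof of (iii).* For $n=1$, this is Lemma 3.4. For $n>1$, put $L=V-C_n$. By Lemma 1.1.2, we can make $C_n$ or $L$ final.

If $C_n$ is final, choose its entry and the antipode of its entry. Drop $C_n$ by Lemma 3.4. Then drop $L$ at a port of $C_n$, using induction and Observation 3.5. This case always applies when $H$ starts in $C_1$, which proves the last assertion.

If $L$ is final, the path carries $L$ over a Hamiltonian path of $C_n$. Choose its start and the antipode of its start. Lemma 1.2.3 lifts the drop given by Lemma 3.4: the only backbite from a head in $C_n$ to a pivot outside $C_n$ is made when the predecessor of the head is in $C_n$. End of proof for (iii).

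*Proof of (i) and (ii).* Let $K=V$ for (i). For (ii), let $K=V+z$, with $z$ a wildcard on $C_1$. Suppose that a path is trapped in $K$ with a loose vertex in $C_s$. We seek a contradiction in (i) and the required port in (ii).

Partition $K$ into the part below $C_s$, the *middle part* $C_s$, and the part above $C_s$, omitting empty parts. Put $z$ in the part containing $C_1$. Apply Lemma 1.1.2.

Suppose that the path becomes trapped in a part other than the middle one. If this part contains $z$ and has a loose vertex other than $z$, then (ii) follows by induction. Otherwise, induction or Observation 1.2.2 shows that the column $L$ in this part is final. Let $t$ be its predecessor. We remove this part as follows.

- If $t\in C_s$, delete $L$ and regard it as carried at $t$.
- Otherwise, contract $L$ to a wildcard on $C_s$, and add this wildcard to the middle part. Here $t$ is outside $K$ or is equal to $z$. In the latter case, regard $z$ as an outside vertex from now on.

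By Lemmas 1.2.1 and 1.2.3, backbites inside the remaining parts lift to $K$-moves. So they delete no foreign edge, and we may apply Lemma 1.1.2 again.

After at most two removals, the path is trapped in the middle part. Since $C_s$ drains and still has a loose vertex, this part contains a wildcard. Each side of $C_s$ has contributed at most one wildcard or carried column, counting $z$ itself when $s=1$.

To each contracted column, assign the antipodal pair of $C_s$ next to the pair given by (iii). This assignment remains valid when we rearrange that column by backbites, since they can be undone. If $s=1$, assign any antipodal pair to $z$.

By Lemma 3.6, we reach a path whose head is a wildcard and in which $C_s$ has

- a port meeting the pair assigned to the head, and
- a black vertex with both its path edges in $C_s$.

If a column is being carried, there is only one wildcard. Lemma 3.6(b) then gives two choices for the port and two for the black vertex. We choose both to avoid the vertex at which the column is carried.

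If the head is the original wildcard $z$, the black vertex gives the port required by (ii). Otherwise, the head represents a final column $L$. Drop it at the chosen port by (iii). If another column is being carried, Lemma 1.2.3 lifts this drop.

No foreign edge of $K$ can be deleted, so the predecessor of $L$ was $z$. This is impossible in (i). In (ii), the head is now $z$, and $C_1$ is traversed consecutively from a black vertex to a white one. Any port in $C_1$ has the required property. $\square$

### 3.4 Summary

A cube drops at edges incident with either of two antipodal vertices. This choice is enough to handle segments arriving from both sides of a cube in a column.

## 4. The four-dimensional hypercube

We prove Proposition 2.3. The main task is to connect the two families of Observation 3.3 by using the fourth direction.

### 4.1 Paths with a common start

Let the start be $0$. For a coordinate direction, say that a path is *split at $c$* if it first traverses the cube containing $0$, ending at $c$, and then traverses the opposite cube. We name directions by their binary digits $1,2,4,8$.

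**Lemma 4.1.** For any direction, every Hamiltonian path from $0$ can be made split at any prescribed neighbour of $0$ in the first cube.

*Proof.* By symmetry, take direction $8$. By Lemmas 1.1.2 and 3.2, we can make the path split at some vertex $c$. By Lemma 1.2.3, we may replace its first half by any path of the same family ending at $c$.

By Lemma 3.4, we can drop the second cube at the port leaving the antipode of $c$ in the first cube. Lemmas 1.1.3 and 1.2.3 then make the path split at the black end of this port.

Up to reflection, the first half is in the family of $A_1$. The path $A_2$ changes the splitting vertex from $7$ to $1$. The paths $A_1,\rho^2A_1,\rho A_1$ change it from $4$ to $2$, from $2$ to $1$, and from $1$ to $4$, respectively. $\square$

**Lemma 4.2.** Two paths split in the same direction at the same neighbour of $0$ are connected if their second halves belong to the same family.

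*Proof.* By symmetry, take direction $8$ and splitting vertex $2$. Each half can be changed within its family, so it suffices to change the family of the first half.

Take the first half to be $A_3$, and bring the head to $13$ within the second cube. Write $S$ for the subpath consisting of $2$ followed by the second half, and $\bar S$ for its reverse. Starting from $0\,1\,3\,7\,5\,4\,6\,S$, make the following backbites.

| Pivot | Result |
|---|---|
| 5 | $0\ 1\ 3\ 7\ 5\ \bar S\ 6\ 4$ |
| 0 | $0\ 4\ 6\ S\ 5\ 7\ 3\ 1$ |
| 5 | $0\ 4\ 6\ S\ 5\ 1\ 3\ 7$ |
| 6 | $0\ 4\ 6\ 7\ 3\ 1\ 5\ \bar S$ |
| 3 | $0\ 4\ 6\ 7\ 3\ S\ 5\ 1$ |
| 0 | $0\ 1\ 5\ \bar S\ 3\ 7\ 6\ 4$ |
| 5 | $0\ 1\ 5\ 4\ 6\ 7\ 3\ S$ |

The first half is now a mirror image of $A_1$. $\square$

*Proof of property (c) for $Q_4$.* Consider
$$\begin{aligned}
X&=(0,1,3,2,6,7,5,4,\ 12,13,15,14,10,8,9,11),\\
Y&=(0,1,3,2,6,7,5,4,\ 12,14,15,13,9,11,10,8).
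\end{aligned}$$
Both are split at $4$ in direction $8$. After translating $12$ to $0$, their second halves are $A_2$ and a mirror image of $A_1$. So Lemmas 4.1 and 4.2 connect every Hamiltonian path from $0$ to $X$ or $Y$.

Apply the pivots $3,10$ to $X$, and the pivots $0,9$ to $Y$. The results are
$$\begin{aligned}
&(0,1,3,11,9,8,10,2,\ 6,7,5,4,12,13,15,14),\\
&(0,8,10,11,9,1,3,2,\ 6,7,5,4,12,14,15,13).
\end{aligned}$$
Both are split at $2$ in direction $4$, and their second halves differ by a pivot at $12$. Lemma 4.2 connects them. $\square$

### 4.2 Drops

**Observation 4.3.** Given an edge $xy$ of a cube, with $x$ black, and a square face, some Hamiltonian path from $x$ to $y$ has a port in that face.

By symmetry, take $x=4$ and $y=0$. The paths $4\,5\,7\,6\,2\,3\,1\,0$ and $4\,5\,1\,3\,7\,6\,2\,0$ have between them the ports $57$, $62$, $31$ and $51$. Every face contains one of these edges.

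*Proof of property (d) for $Q_4$.* Let $H$ start at $w$, let $xy$ be the edge, and let $\Psi\ni w$ be the prescribed facet. By (c), we may replace $H$ with any Hamiltonian path from $w$.

*CASE 1: $y=w$.* Choose a facet $C$ that contains $xy$ and meets $\Psi$ in a square. Take a Hamiltonian path of $C$ from $x$ to $y$ with a port in this square. Insert the opposite cube as a detour on its first edge, which is not a port. Let $H$ be the reverse of the resulting path. The drop in Lemma 1.2.4 reverses $H$, so it leaves the required port. End of Case 1.

*CASE 2: $y\ne w$.* There are opposite facets $C,C^*$ with $xy$ in $C$ and $w$ in $C^*$. Take a Hamiltonian path $J$ of $C$ from $x$ to $y$. If $\Psi\ne C^*$, choose it to have a port in $\Psi\cap C$.

Let $H$ traverse $C^*$ from $w$ to the neighbour of $y$, and then follow $J$ in reverse. Drop $C$ by Lemma 1.2.4, obtaining $J$. Then drop $C^*$ at a port of $J$, by Lemma 3.4 and Observation 3.5.

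If $\Psi=C^*$, it now contains a port. Otherwise, the chosen port in $\Psi\cap C$ either survives or is used for the second drop. In the latter case, its white end is followed by its neighbour in $C^*$, which again gives a port in $\Psi$. End of Case 2. $\square$

### 4.3 Summary

Proposition 2.3 is proved. This completes the proofs of Theorems 2.1, I.1 and I.2.

## 5. Conclusion

### 5.1 Summary of results

In every graph containing a spanning brick, backbites connect all Hamiltonian paths. Backbites at one end already connect all paths that share the other end.

### 5.2 Implications for sampling algorithms

The *backbite chain* on a $d$-dimensional orthotope chooses an end of the current path and one of the $2d$ lattice directions uniformly at random. It makes the corresponding backbite if there is one, and otherwise stays where it is.

**Corollary 5.1.** On an orthotope with at least four even sides, the backbite chain converges from every initial path to the uniform distribution on Hamiltonian paths. If only the head is moved, it converges to the uniform distribution on Hamiltonian paths with the given start.

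*Proof.* A backbite and its inverse are proposed with equal probability, so the transition matrix is symmetric. The direction along the existing end edge is always rejected, so the chain is aperiodic. Theorem I.1 gives irreducibility. $\square$

Each Hamiltonian cycle gives the same number of Hamiltonian paths with adjacent ends. Conditioning the limiting distribution on adjacent ends therefore gives the uniform distribution on Hamiltonian cycles.

### 5.3 Extensions and future work

The main remaining case of the conjecture is dimension three. Our induction would then start from columns of squares. The argument of Chapter 3 does not carry over, because it uses the antipodal drop in Lemma 3.4. Observation 3.3 also shows that the smallest three-dimensional block fails property (c). An induction of this kind would need larger base blocks, or moves at both ends.

It would also be useful to remove the parity assumption and to bound the diameter of the reconfiguration graph. Our proof gives no estimate of the mixing time.
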